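\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\Lp}{\mathscr{L}_p}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title[Extinction time of $p$-Laplace equations]{Two-sided estimates for the extinction time of parabolic $p$-Laplace equations on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

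\begin{document}

\begin{abstract}
We study the parabolic $p$-Laplace equation, $1<p<2$, on infinite weighted graphs. On doubling graphs with a scale-invariant Sobolev inequality, $\Z^d$ among them, we determine the extinction time of every nonnegative initial datum up to multiplicative constants. In particular, we characterize the nonnegative data whose solutions vanish in finite time. On arbitrary graphs we find necessary and sufficient conditions for the extinction of all data in $\ell^q$, $1\le q\le\infty$, and we show that the extinction of an individual datum can be destroyed by a bounded change of the edge weights. Finally, we prove conservation of mass under a sharp integral condition on the volume growth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For $1<p<2$, the diffusion driven by the $p$-Laplacian
\[
u\mapsto-\operatorname{div}\left(|\operatorname{grad}u|^{p-2}\operatorname{grad}u\right)
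\]
can carry all of its mass to infinity in finite time. On $\R^d$ this happens if $p<\frac{2d}{d+1}$ and the initial datum lies in $L^m$ with $m=\frac{d(2-p)}{p}$, see~\cite{HerVaz81}. We ask exactly which data behave in this way for the discrete equation, and how long their solutions live.

Let $\mG=(\mV,\mE,\nu,\mu)$ be a countably infinite, simple, connected graph with node weights $\nu(x)>0$ and edge weights $\mu_{xy}>0$ such that $\mu(x):=\sum_{y\sim x}\mu_{xy}<\infty$ for all $x$. We always assume that
\[
1<p<2,\qquad\hbox{and we put}\qquad \sigma:=\frac1{p-1},\quad \sigma':=\frac1{2-p},\quad g_p(\alpha):=|\alpha|^{p-2}\alpha .
\]
The parabolic $p$-Laplace equation on $\mG$ reads
\begin{equation}\label{eq:HE}
\dot u+\Lp u=0,\quad u(0)=f,\qquad\hbox{where}\quad \Lp u(x):=\frac1{\nu(x)}\sum_{y\sim x}\mu_{xy}\,g_p\big(u(x)-u(y)\big).
\end{equation}
We denote by $S_tf$ its solution with Dirichlet conditions at infinity. It is defined by exhaustion for every $f:\mV\to[0,\infty)$, see Section~\ref{sec:2}, and its \emph{extinction time} is
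\[
T(f):=\inf\{t\ge0: S_tf\equiv0\}\in[0,\infty].
\]

The semigroup theory of~\eqref{eq:HE} was developed in~\cite{Mug13}. Hua and Mugnolo~\cite[Thm.~1.4]{HuaMug15} considered graphs with $\inf\nu>0$ that are uniformly locally finite,
\begin{equation}\tag{ULF}\label{a:ULF}
\mu(x)\le C\nu(x)\qquad\hbox{for all }x\in\mV,
\end{equation}
and satisfy, for some $d\ge2$, the isoperimetric inequality
\begin{equation}\tag{$\mathrm{IS}_d$}\label{a:IS}
\nu(A)^{\frac{d-1}d}\le C\mu(\partial A)\qquad\hbox{for all finite }A\subset\mV,
\end{equation}
where $\partial A$ is the edge boundary. They proved that
\begin{equation}\label{eq:HM}
T(f)\le C\|f\|_{\ell^m_\nu}^{2-p}\qquad\hbox{if }p<\frac{2d}{d+1}\hbox{ and }m=\frac{d(2-p)}p ,
\end{equation}
and asked what happens for the remaining $p<2$. S\"urig and Zhao~\cite{SurZha26} recently extended~\eqref{eq:HM} to doubly nonlinear equations. They also proved conservation of mass for $p\ge\frac{2d}{d+1}$ on graphs with volume growth $O(r^d)$, which answers that question for Cayley graphs of polynomial growth. Related results for manifolds and for porous medium equations on graphs are in~\cite{Sur26,BHSW26}.

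These extinction results give sufficient conditions on the data. Even for fast diffusion equations on $\R^d$, the results known to us leave a gap: membership in the Marcinkiewicz space $L^{m,\infty}$ is sufficient, while membership in the larger Morrey space with the same scaling is necessary, cf.~\cite{Vaz06,BonIagVaz10} and~\cite[\S~8]{Vaz21}. Our main theorem closes this gap for the discrete equation. The results are collected here and proved in the later sections.

\begin{itemize}
\item \textbf{The extinction time.}
We write $B(x,r):=\{y:\dist(x,y)<r\}$, $r\ge1$, for the balls of the combinatorial distance, and $\av{h}_B:=\nu(B)^{-1}\sum_Bh\nu$. We consider the volume doubling condition
\begin{equation}\tag{VD}\label{a:VD}
\hbox{all balls are finite and }\ \nu(B(x,2r))\le C\nu(B(x,r)),
\end{equation}
and the following Sobolev inequality: there are $\kappa>1$ and $C$ such that
\begin{equation}\tag{$\mathrm S_p$}\label{a:S}
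\av{|\phi|^{p\kappa}}_B^{1/\kappa}\le \frac{Cr^p}{\nu(B)}\sum_{xy\in\mE}\mu_{xy}|\phi(x)-\phi(y)|^p
\end{equation}
for every ball $B$ of radius $r$ and every $\phi$ that vanishes outside $B$. For $f\ge0$ let
\[
\cM f(x):=\sup_{r\ge1}r^p\av{f}_{B(x,r)},\qquad
[f]:=\sup_B\left(\frac{\sum_{B}\big(\cM(f\one_B)\big)^{\frac1{p-1}}\,\nu}{\sum_Bf\,\nu}\right)^{p-1}.
\]
The last supremum runs over all balls on which $f\not\equiv0$, and $[0]:=0$.

\begin{theo}\label{t:main}
Let $\mG$ satisfy \eqref{a:ULF}, \eqref{a:VD} and \eqref{a:S}. There is $C$, depending only on $p$ and on the constants in these conditions, such that
\[
C^{-1}[f]\le T(f)\le C[f]\qquad\hbox{for all }f:\mV\to[0,\infty).
\]
In particular, the solution vanishes in finite time if and only if $[f]<\infty$.
\end{theo}

No summability or decay of $f$ is assumed, and every $p\in(1,2)$ is allowed. It is shown in~\cite{HuaMug15} that \eqref{a:ULF} and \eqref{a:IS} imply
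\begin{equation}\label{eq:Sob}
\|\phi\|^p_{\ell_\nu^{dp/(d-p)}}\le C\sum_{xy\in\mE}\mu_{xy}|\phi(x)-\phi(y)|^p
\end{equation}
for finitely supported $\phi$. Hence Theorem~\ref{t:main} applies to the graphs of~\cite{HuaMug15} whenever $\nu(B(x,r))\asymp r^d$, and so to all Cayley graphs of polynomial growth of degree $d\ge2$. Already on $\Z^d$, the class $\{[f]<\infty\}$ lies strictly between the Marcinkiewicz and the Morrey class, see Remark~\ref{rem:Zd}.

Finiteness of $[f]$ is a testing condition in the sense of Sawyer~\cite{Saw82}. Conditions of this kind govern trace inequalities and elliptic equations of Lane--Emden type~\cite{MazVer95,PhuVer08}, and we borrow several tools from that theory.

\item \textbf{Extinction on arbitrary graphs.}
If we ask for the extinction of all data in $\ell^q_\nu$, no geometric assumption is needed. Let $\|\cdot\|_q$ be the norm of $\ell^q_\nu$, with $\|f\|_\infty:=\sup|f|$. For $1<q<\infty$ we equip the weak $\ell^q_\nu$-space with the norm
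\[
\|f\|_{q,\infty}:=\sup_{\lambda>0}\left(\lambda^{q-1}\|(|f|-\lambda)_+\|_1\right)^{1/q}\le\|f\|_q .
\]
Let $c_{00}$ be the space of finitely supported functions. The capacity $\capa_p(A)$ is the infimum of $\sum_{xy\in\mE}\mu_{xy}|\phi(x)-\phi(y)|^p$ over all $\phi\in c_{00}$ with $\phi\ge1$ on $A$.

\begin{theo}\label{t:lq}
For any $\mG$ and any $q\in[1,\infty]$ the following are equivalent.
\begin{enumerate}[(a)]
\item $T(f)<\infty$ for all $f\ge0$ with $\|f\|_q<\infty$.
\item There is $C$ with $T(f)\le C\|f\|_q^{2-p}$ for all $f\ge0$.
\item There is $C$ with $\|v\|_q^{p-1}\le C\|\one_{\{v>0\}}\Lp v\|_q$ for all $0\le v\in c_{00}$.
\end{enumerate}
If $1<q<\infty$, they are also equivalent to each of the following.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item There is $C$ with $\nu(A)^{1-\frac{2-p}q}\le C\capa_p(A)$ for all finite $A\subset\mV$.
\item There is $C$ with $T(f)\le C\|f\|_{q,\infty}^{2-p}$ for all $f\ge0$.
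\end{enumerate}
\end{theo}

Since \eqref{eq:Sob} gives (d) for $q=m$, the bound~\eqref{eq:HM} holds with the weak norm and without the assumption $\inf\nu>0$. For one-homogeneous gradient flows in Hilbert spaces, a related link between extinction and a Poincar\'e inequality appears in~\cite[\S~6]{BBCN19}.

One would like a formula as in Theorem~\ref{t:main} under \eqref{a:ULF} and \eqref{a:IS} alone. The next result rules out every criterion that is stable under bounded changes of the edge weights. In particular, it rules out all criteria that involve only $f$, $\dist$ and $\nu$.

\begin{theo}\label{t:tree}
On the $4$-regular tree with $\nu\equiv1$ there are a bounded function $f\ge0$ and edge weights $\tilde\mu:\mE\to\{1,2\}$ such that $T(f)<\infty$ for the weights $\tilde\mu$, whereas $T(f)=\infty$ for the weights $\mu\equiv1$.
\end{theo}

Both weighted trees satisfy \eqref{a:ULF} and \eqref{a:IS} for every $d$.

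\item \textbf{Conservation of mass.}
The polynomial volume bound of~\cite{SurZha26} can be replaced by an integral test.

\begin{theo}\label{t:mass}
Let $\mG$ satisfy \eqref{a:ULF}, and assume that for some (hence every) $o\in\mV$
\begin{equation}\label{eq:vol}
\sum_{n=1}^\infty\left(\frac{n}{\nu(B(o,n))^{2-p}}\right)^{\frac1{p-1}}=\infty .
\end{equation}
Then $\sum_\mV (S_tf)\,\nu=\sum_\mV f\nu$ for all $f\in\ell^1_\nu$ and all $t\ge0$.
\end{theo}

The same series was found by Gu, Hao, Huang and Sun~\cite{GHHS26} in a Liouville theorem for elliptic inequalities, and our proof adapts their flow decomposition method. On the graphs of Theorem~\ref{t:main} the test is exact.

\begin{cor}\label{c:dich}
Let $\mG$ satisfy \eqref{a:ULF}, \eqref{a:VD} and \eqref{a:S}. If \eqref{eq:vol} holds, then mass is conserved and $T(f)=\infty$ for all $0\le f\not\equiv0$. If \eqref{eq:vol} fails, then every solution with finitely supported datum vanishes in finite time.
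\end{cor}
\end{itemize}

For data that change sign, Theorem~\ref{t:main} gives only the upper bound $C[\,|f|\,]$ for the extinction time. We do not address the effect of cancellations.

Section~\ref{sec:2} contains the construction of the solutions and their elementary properties. Theorem~\ref{t:main} is proved in Section~\ref{sec:3}, and the remaining results in Section~\ref{sec:4}.

\section{General setting and solutions by exhaustion}\label{sec:2}

We orient the edges arbitrarily and write $\nabla u$ for the difference of $u$ along an edge. For bounded $u$ and $\phi\in c_{00}$, summation by parts gives
\begin{equation}\label{eq:green}
\sum_\mV(\Lp u)\,\phi\,\nu=\sum_{\mE}\mu\, g_p(\nabla u)\nabla\phi=:\En(u,\phi).
\end{equation}
We put $\En(\phi):=\En(\phi,\phi)$. The letters $c,C$ denote positive constants that may change from line to line.

For a finite set $\Omega\subset\mV$ and $f\ge0$, let $u(t)=S^\Omega_tf$ solve the finite system
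\[
\dot u=-\one_\Omega\Lp u,\qquad u(0)=\one_\Omega f .
\]
A local solution exists by Peano's theorem. By part (1) below it is unique and takes values in $[0,\max_\Omega f]$, so it is global. The following facts are standard; part (3) is due to B\'enilan and Crandall~\cite{BenCra81}.

\begin{lemma}\label{l:basic}
Let $\|\cdot\|$ be one of the norms $\|\cdot\|_q$, $1\le q\le\infty$, or $\|\cdot\|_{q,\infty}$, $1<q<\infty$. Let $f,\tilde f\ge0$ and $u(t)=S_t^\Omega f$.
\begin{enumerate}[(1)]
\item Let $v,w$ be bounded in space and $C^1$ in time, with $\dot v+\Lp v\le0\le\dot w+\Lp w$ on $\Omega$. If $v\le w$ outside $\Omega$ and at $t=0$, then $v\le w$.
\item $\|S^\Omega_tf-S^\Omega_t\tilde f\|\le\|f-\tilde f\|$ and $\|\dot u(t)\|\le\|\dot u(0)\|$.
\item $S^\Omega_t(af)=aS^\Omega_{a^{p-2}t}f$ for $a>0$. The function $t\mapsto t^{-\sigma'}u(t,x)$ is nonincreasing for each $x$, and $\|\dot u(t)\|\le2\sigma'\|f\|/t$.
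\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be convex and $C^1$, with $j'(v-w)=0$ outside $\Omega$. By~\eqref{eq:green} and the monotonicity of $g_p$ and $j'$,
\[
\sum_\Omega(\Lp v-\Lp w)\,j'(v-w)\,\nu\ge0 .
\]
The choice $j(s)=s_+^2$ proves (1). For two solutions we find that $\sum_\Omega j(u-\tilde u)\nu$ is nonincreasing whenever $j'(0)=0$. By approximation this holds for $j(s)=|s|^q$ and $j(s)=(|s|-\lambda)_+$, which gives the contraction property. Applying it to $u$ and its time shifts gives the rest of (2).

The scaling identity follows from uniqueness. For $a>1$ it yields
\[
u(at)=a^{\sigma'}S_t^\Omega(a^{-\sigma'}f)\le a^{\sigma'}u(t),
\]
and by (2) also $\|u(at)-u(t)\|\le2(1-a^{-\sigma'})\|f\|$. Divide by $(a-1)t$ and let $a\to1$.
\end{proof}

By (1), $S_t^\Omega f$ increases with $\Omega$ and with $f$. We define
\[
S_tf:=\sup_{\Omega\hbox{ \scriptsize finite}}S^\Omega_tf\in[0,\infty]^\mV .
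\]
Thus $T(f)$ is the supremum of the extinction times of the functions $S_t^\Omega f$, and $S_tf\equiv0$ for $t\ge T(f)$. Moreover,
\begin{equation}\label{eq:Tscale}
T(f)\le T(\tilde f)\quad\hbox{if }f\le\tilde f,\qquad T(af)=a^{2-p}T(f)\quad\hbox{for }a>0 .
\end{equation}
If $f$ is bounded, then $0\le S_tf\le\|f\|_\infty$. Dominated convergence in the integrated equation then shows that $S_tf$ is $C^1$ in time and solves~\eqref{eq:HE} at each node.

The Dirichlet semigroup of~\cite{Mug13,HuaMug15} consists of odd, order preserving contractions of $\ell^q_\nu$, $1\le q<\infty$, and for data in $c_{00}$ it is the limit of the above finite systems; see~\cite[\S~3]{Mug13} and~\cite[\S~2]{HuaMug15}. By density it agrees with $S_t$ on nonnegative data in $\ell^q_\nu$. We use it to define $S_tf$ for $f\in\ell^q_\nu$ of either sign, so that $|S_tf|\le S_t|f|$.

\section{Finite extinction time on doubling graphs}\label{sec:3}

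In this section $\mG$ satisfies \eqref{a:ULF}, \eqref{a:VD} and \eqref{a:S}. Constants depend only on $p$ and on these conditions. For integers $k,n\ge0$ and $h\ge0$ we set
\[
B_k(x):=B(x,2^k),\qquad b_kh(x):=2^{kp}\av{h}_{B_k(x)},
\]
\[
\cM_nh:=\max_{0\le k\le n}b_kh,\qquad \cR_nh:=\sum_{k=0}^nb_kh,\qquad\cR h:=\sum_{k=0}^\infty b_kh .
\]
The linear operator $\cR$ is a Riesz potential of order $p$. Note that $B_0(x)=\{x\}$, so $h\le\cR h$. By \eqref{a:VD} we have $\cM h\le C\sup_kb_kh$ and
\begin{equation}\label{eq:shift}
b_kh(x)\le C\,b_{k+1}h(y)\qquad\hbox{if }\dist(x,y)<2^k .
\end{equation}
We also use that the uncentered Hardy--Littlewood maximal operator $M$ of a doubling measure is bounded on $\ell^s_\nu$ for every $s>1$, see~\cite[Ch.~2]{Hei01}.

Finally, $\nu(\mV)=\infty$. Indeed, if $\dist(x,y)=2r$, then $B(x,r)$ and $B(y,r)$ are disjoint and have comparable measure, whence $\nu(B(x,3r))\ge(1+c)\nu(B(x,r))$.

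\subsection{Local estimates}
Fix $\varepsilon>0$ so small that
\[
\gamma:=(1+\varepsilon)(p-1)<1\qquad\hbox{and}\qquad\gamma\le(p-1-\varepsilon)\kappa .
\]
Given $\delta>0$, define for $s\ge0$
\[
\psi(s):=1-(1+s/\delta)^{-\varepsilon},\qquad H(s):=(1+s/\delta)^{\frac{p-1-\varepsilon}p}-1 .
\]
Given $x$ and $k$, let $\eta(y):=\min\{1,2^{-k}(2^{k+1}-1-\dist(x,y))_+\}$. Then $\eta=1$ on $B_k(x)$ and $|\nabla\eta|\le2^{-k}$. Every edge that meets the support of $\eta$ has both endpoints in $B_{k+1}(x)$.

\begin{lemma}\label{l:cacc}
Let $w\ge0$, and let $\chi$ be one of the functions $\psi$, $\psi+1$, $\psi-2$. Then
\[
\delta^{1-p}\En\big(w,\chi(w)\eta^p\big)\ge c\,\En\big(H(w)\eta\big)-C2^{-kp}\sum_{B_{k+1}(x)\cap\{w>0\}}(1+w/\delta)^\gamma\,\nu .
\]
\end{lemma}

\begin{proof}
On a given edge, let $\hat w$ and $\hat\eta$ be the larger of the two values of $w$ and of $\eta$. Edges with $\hat w=0$ contribute to neither energy, so let $\hat w>0$. Put
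\[
X:=\hat\eta|\nabla w|,\qquad Q:=\hat\eta^pg_p(\nabla w)\nabla\psi(w),\qquad Z:=(1+\hat w/\delta)^\gamma|\nabla\eta|^p .
\]
Since $|\chi|\le2$ and $|\nabla(\eta^p)|\le p\hat\eta^{p-1}|\nabla\eta|$, the product rule gives
\[
g_p(\nabla w)\nabla\big(\chi(w)\eta^p\big)\ge Q-2pX^{p-1}|\nabla\eta| .
\]
Concavity of $\psi$ gives $Q\ge\psi'(\hat w)X^p$. By Young's inequality,
\[
\tfrac12Q-2pX^{p-1}|\nabla\eta|\ge-C\psi'(\hat w)^{1-p}|\nabla\eta|^p=-C'\delta^{p-1}Z .
\]
Next, $\psi'=c\,\delta^{p-1}(H')^p$, so H\"older's inequality on the interval between the two values of $w$ gives $Q\ge c\,\delta^{p-1}\hat\eta^p|\nabla H(w)|^p$. Finally,
\[
|\nabla(H(w)\eta)|^p\le\big(\hat\eta|\nabla H(w)|+H(\hat w)|\nabla\eta|\big)^p\le C\hat\eta^p|\nabla H(w)|^p+CZ .
\]
Altogether, $\delta^{1-p}g_p(\nabla w)\nabla(\chi(w)\eta^p)\ge c|\nabla(H(w)\eta)|^p-CZ$. Multiply by $\mu$ and sum over the edges. Charging each term $Z$ to an endpoint at which $w=\hat w$, and using \eqref{a:ULF}, we obtain the claim.
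\end{proof}

The next lemma is a variant of the $L^1$ Harnack inequality of DiBenedetto and Herrero~\cite{DiBHer90}. What matters for us is that the error term is an average of the solution with an exponent $\gamma<1$, so that the maximal theorem controls it by the mass.

\begin{lemma}\label{l:harnack}
Let $f\ge0$ be bounded, $u(s)=S_sf$, $t>0$, and $\bar u:=\frac1t\int_0^tu(s)\,ds$. For all $s_1,s_2\in[0,t]$, $x\in\mV$ and $k\ge0$,
\[
b_k\big(u(s_1)\big)(x)\le C\,b_{k+1}\big(u(s_2)\big)(x)+Ct\,\av{\bar u^\gamma}_{B_{k+1}(x)}^{\frac{p-1}\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(\alpha):=\int_0^\alpha\chi$. By~\eqref{eq:green} and Lemma~\ref{l:cacc},
\[
\frac d{ds}\sum_\mV\Psi(u)\eta^p\nu=-\En\big(u,\chi(u)\eta^p\big)\le C\delta^{p-1}2^{-kp}\sum_{B_{k+1}(x)}\big(1+(u/\delta)^\gamma\big)\nu .
\]
If $s_1\ge s_2$ take $\chi=\psi+1$, so that $\alpha\le\Psi(\alpha)\le2\alpha$. If $s_1<s_2$ take $\chi=\psi-2$, so that $\alpha\le-\Psi(\alpha)\le2\alpha$. In both cases, integration and Jensen's inequality in time give
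\[
\sum_\mV u(s_1)\eta^p\nu\le2\sum_\mV u(s_2)\eta^p\nu+Ct\,\delta^{p-1}2^{-kp}\nu(B_{k+1}(x))\left(1+\delta^{-\gamma}\av{\bar u^\gamma}_{B_{k+1}(x)}\right).
\]
Let $\delta$ decrease to $\av{\bar u^\gamma}_{B_{k+1}(x)}^{1/\gamma}$ and use \eqref{a:VD}.
\end{proof}

\subsection{Potential estimates}
We need discrete versions of the pointwise estimate of Kilpel\"ainen and Mal\'y~\cite{KilMal94} and of the inequality of Muckenhoupt and Wheeden~\cite{MucWhe74}. We include proofs under the present assumptions.

\begin{lemma}\label{l:KM}
Let $0\le v\in c_{00}$ and $h\ge0$ satisfy $\Lp v\le h$ on $\{v>0\}$. Then $v^{p-1}\le C\,\cR h$ on $\mV$.
\end{lemma}

\begin{proof}
Fix $x$, and write $B_k=B_k(x)$ and $b_k=b_kh(x)$. For $l\ge0$ and $\delta>0$ put
\[
Y_k(l,\delta):=\av{\one_{\{v>l\}}\big(1+(v-l)_+/\delta\big)^\gamma}_{B_k}.
\]
The function $w:=(v-l)_+$ satisfies $\Lp w\le\Lp v\le h$ on $\{w>0\}$. Let $k\ge1$, and let $\eta$ be the cut-off function of $B_{k-1}$ in $B_k$. Since $\psi(0)=0$ and $0\le\psi\le1$, we have $\En(w,\psi(w)\eta^p)\le\sum_{B_k}h\nu$. Lemma~\ref{l:cacc}, \eqref{a:S} and \eqref{a:VD} therefore give
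\[
\av{H(w)^{p\kappa}}_{B_{k-1}}\le C\big(Y_k(l,\delta)+\delta^{1-p}b_k\big)^\kappa .
\]
If $\delta'\ge\delta/2$, then on $\{w>\delta\}$ we have $(1+(w-\delta)/\delta')^\gamma\le(2w/\delta)^\gamma\le CH(w)^{p\kappa}$, by the choice of $\varepsilon$. Hence
\begin{equation}\label{eq:DG}
Y_{k-1}(l+\delta,\delta')\le C_0\big(Y_k(l,\delta)+\delta^{1-p}b_k\big)^\kappa\qquad\hbox{for }\delta'\ge\delta/2 .
\end{equation}

Choose $\theta\in(0,1)$ with $C_0(2\theta)^\kappa\le\theta$, and let $\delta_*>0$. Since $v\in c_{00}$ and $\nu(\mV)=\infty$, there is $n\ge1$ with $Y_n(0,\delta_*)\le\theta$. Put $l_n:=0$, $\delta_n:=\delta_*+(b_n/\theta)^\sigma$, and
\[
l_{k-1}:=l_k+\delta_k,\qquad\delta_{k-1}:=\tfrac12\delta_k+(b_{k-1}/\theta)^\sigma,\qquad k=n,\dots,1 .
\]
Then $\delta_k^{1-p}b_k\le\theta$, and \eqref{eq:DG} gives $Y_k(l_k,\delta_k)\le\theta$ for $k=n,\dots,0$ by induction. As $B_0=\{x\}$ and $\theta<1$, this forces
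\[
v(x)\le l_0=\sum_{k=1}^n\delta_k\le2\delta_*+2\theta^{-\sigma}\sum_{k\ge0}b_k^\sigma\le2\delta_*+2\theta^{-\sigma}\big(\cR h(x)\big)^\sigma .
\]
It remains to let $\delta_*\to0$.
\end{proof}

\begin{lemma}\label{l:MW}
For all $h\ge0$, $o\in\mV$ and $n\ge0$,
\[
\sum_{B_n(o)}(\cR_nh)^\sigma\nu\le C\sum_{B_{n+2}(o)}(\cM_{n+2}h)^\sigma\nu .
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be supported in $B_n(o)$. By \eqref{a:VD},
\[
\sum_\mV\phi\,(\cR_nh)\,\nu\le C\sum_\mV h\,(\cR_n\phi)\,\nu=C\int_0^\infty I(\lambda)\,d\lambda,
\]
where
\[
I(\lambda):=\sum_{y\in\mV}h(y)\nu(y)\sum_{k=0}^n2^{kp}\,\one_{\{\av{\phi}_{B_k(y)}>\lambda\}} .
\]
Fix $\lambda>0$. Let $U\subset B_{n+1}(o)$ be the set of those $y$ for which the inner sum is nonzero, and let $k(y)$ be the largest index that contributes to it. The inner sum is at most $2\cdot2^{k(y)p}$.

Going through the balls $B_{k(y)}(y)$, $y\in U$, in order of decreasing radius, select a maximal disjoint family $D_i=B_{k_i}(y_i)$. Each $y\in U$ then lies in some $B_{k_i+1}(y_i)$ with $k_i\ge k(y)$. By~\eqref{eq:shift},
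\[
I(\lambda)\le C\sum_i\nu(D_i)\,b_{k_i+1}h(y_i)\le C\sum_i\sum_{D_i}(\cM_{n+2}h)\,\nu .
\]
The sets $D_i$ are disjoint and contained in $B_{n+2}(o)\cap\{M\phi>\lambda\}$. Integrating in $\lambda$, we get
\[
\sum_\mV\phi\,(\cR_nh)\,\nu\le C\sum_{B_{n+2}(o)}(\cM_{n+2}h)(M\phi)\,\nu .
\]
The exponents $\sigma,\sigma'$ are conjugate, so the claim follows from H\"older's inequality, the maximal theorem in $\ell_\nu^{\sigma'}$, and duality.
\end{proof}

We now pass from a testing condition to a pointwise inequality of the type introduced in~\cite{MazVer95}.

\begin{lemma}\label{l:MV}
Let $F\ge0$ be bounded, and assume that
\begin{equation}\label{eq:test}
\sum_{B_n(o)}(\cM_nF)^\sigma\nu\le C_1\sum_{B_{n+2}(o)}F\nu\qquad\hbox{for all }o\in\mV,\ n\ge0 .
\end{equation}
Then $\cR F<\infty$ and $\cR\big((\cR F)^\sigma\big)\le C\,\cR F$ on $\mV$. Here $C$ may depend on $C_1$, but not on $\|F\|_\infty$.
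\end{lemma}

\begin{proof}
Fix $o$ and put $\beta_n:=b_nF(o)$. Lemma~\ref{l:MW} and \eqref{eq:test} give
\begin{equation}\label{eq:loc}
b_n\big((\cR_nF)^\sigma\big)(o)\le C\beta_{n+4}.
\end{equation}
By~\eqref{eq:shift}, $\beta_n\le C\cR_{n+1}F$ on $B_n(o)$. Hence \eqref{eq:loc}, applied with $n+1$, implies
\begin{equation}\label{eq:beta}
2^{np}\beta_n^\sigma\le C\beta_{n+5}.
\end{equation}
The numbers $a_n:=2^{np/(\sigma-1)}\beta_n$ thus satisfy $a_n\le(Ca_{n+5})^{1/\sigma}$, and by iteration $a_n\le C'a_{n+5j}^{1/\sigma^j}$ for all $j$. Since $F$ is bounded, $a_n$ grows at most exponentially. Letting $j\to\infty$ we find $a_n\le C'$, and so $\cR F(o)=\sum_n\beta_n<\infty$.

On $B_n(o)$ we have $\cR F\le\cR_nF+C\sum_{k>n}\beta_k$, again by~\eqref{eq:shift}. By~\eqref{eq:loc} and H\"older's inequality,
\[
b_n\big((\cR F)^\sigma\big)(o)\le C\beta_{n+4}+C2^{np}\sum_{k>n}2^{k-n}\beta_k^\sigma .
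\]
We sum over $n$. Because $p>1$, we have $\sum_{n<k}2^{np}2^{k-n}\le C2^{kp}$. Together with~\eqref{eq:beta} this gives
\[
\cR\big((\cR F)^\sigma\big)(o)\le C\,\cR F(o)+C\sum_k2^{kp}\beta_k^\sigma\le C\,\cR F(o).\qedhere
\]
\end{proof}

\subsection{The two-sided estimate}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $f\not\equiv0$.

\emph{Lower bound.} Suppose that $t:=T(f)<\infty$. Let $B$ be a ball, $h:=f\one_B$ and $u(s):=S_sh$. Then $u(t)\equiv0$ and $\|\bar u\|_1\le\|h\|_1$. Lemma~\ref{l:harnack} with $s_1=0$ and $s_2=t$ gives
\[
(\cM h)^\sigma\le Ct^\sigma\big(M(\bar u^\gamma)\big)^{1/\gamma}.
\]
By the maximal theorem in $\ell^{1/\gamma}_\nu$,
\[
\sum_\mV(\cM h)^\sigma\nu\le Ct^\sigma\|\bar u\|_1\le Ct^\sigma\sum_Bf\nu .
\]
Thus $[f]\le Ct$.

\emph{Upper bound.} Suppose that $[f]<\infty$. Both $T$ and $[\,\cdot\,]$ are homogeneous of degree $2-p$, so we may assume that $[f]=1$. Testing with $B=\{x\}$ shows that $f\le1$. Let $u(t):=S_tf$.

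{\bf Step 1.} We first carry the testing condition from time $0$ to time $1$. Put $\bar u:=\int_0^1u(s)\,ds$ and
\[
F:=f+\bar u+u(1)\le3 .
\]
Fix $o$ and $n$, and let $B^*:=B_{n+2}(o)$. If $x\in B_n(o)$ and $k\le n$, then $B_{k+1}(x)\subset B^*$. Lemma~\ref{l:harnack} with $t=1$, $s_2=0$ and arbitrary $s_1\in[0,1]$ therefore gives
\[
(\cM_nF)^\sigma\le C\big(\cM(f\one_{B^*})\big)^\sigma+C\big(M(\bar u^\gamma\one_{B^*})\big)^{1/\gamma}\qquad\hbox{on }B_n(o).
\]
We sum over $B_n(o)$, using $[f]=1$ for the first term and the maximal theorem for the second. The result is at most $C\sum_{B^*}(f+\bar u)\nu$. Hence $F$ satisfies~\eqref{eq:test}, and Lemma~\ref{l:MV} yields
\begin{equation}\label{eq:F}
\cR\big((\cR F)^\sigma\big)\le C\,\cR F<\infty .
\end{equation}

{\bf Step 2.} Put $z(\tau):=e^{-\sigma'\tau}u(e^\tau)$ for $\tau\ge0$. We claim that
\begin{equation}\label{eq:smooth}
z(\tau+L)\le C\left(\frac{\cR (z(\tau))}{L}\right)^\sigma\qquad\hbox{for all }\tau\ge0,\ L>0 .
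\end{equation}
Define $z_\Omega$ in the same way from $S_t^\Omega f$. By Lemma~\ref{l:basic}(3), $h_\tau:=-\partial_\tau z_\Omega(\tau)\ge0$. Since $\sigma'(2-p)=1$, the equation becomes
\[
\Lp z_\Omega(\tau)=h_\tau-\sigma'z_\Omega(\tau)\le h_\tau\qquad\hbox{on }\Omega .
\]
Lemma~\ref{l:KM} gives $z_\Omega(\tau)^{p-1}\le C\cR h_\tau$. As $z_\Omega$ is nonincreasing and $\cR$ is linear and positive,
\[
L\,z_\Omega(\tau+L)^{p-1}\le C\int_\tau^{\tau+L}\cR h_s\,ds=C\,\cR\big(z_\Omega(\tau)-z_\Omega(\tau+L)\big)\le C\,\cR (z(\tau)).
\]
Taking the supremum over $\Omega$ proves~\eqref{eq:smooth}.

{\bf Step 3.} We construct times $\tau_j$ with $\cR (z(\tau_j))\le2^{-j}\cR F$. Since $z(0)=u(1)\le F$, we can take $\tau_0=0$. Given $\tau_j$, \eqref{eq:smooth} and \eqref{eq:F} imply
\[
\cR (z(\tau_j+L))\le C\left(\frac{2^{-j}}L\right)^\sigma\cR\big((\cR F)^\sigma\big)\le C_2\left(\frac{2^{-j}}L\right)^\sigma\cR F .
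\]
So we can take $\tau_{j+1}:=\tau_j+(2C_2)^{p-1}2^{-j(2-p)}$. These times increase to a finite limit $\tau_\infty$ that does not depend on $f$. At every node,
\[
z(\tau_\infty)\le z(\tau_j)\le\cR (z(\tau_j))\le2^{-j}\cR F\to0 .
\]
Hence $T(f)\le e^{\tau_\infty}$.
\end{proof}

\begin{rem}\label{rem:Zd}
Let $m_k:=\sup_x2^{kp\sigma'}\av{f}_{B_k(x)}$, so that $\sup_km_k$ is the Morrey norm mentioned in the introduction. Then
\begin{equation}\label{eq:morrey}
c\,\sup_km_k^{2-p}\le T(f)\le C\Big(\sum_km_k^{\sigma-1}\Big)^{p-1}.
\end{equation}
The left inequality holds because $\cM(f\one_B)\ge c2^{kp}\av f_B$ on $B=B_k(x)$. The right one holds because, for $0\le h\le f$,
\[
\|b_kh\|_\sigma^\sigma\le\|b_kh\|_\infty^{\sigma-1}\|b_kh\|_1\le Cm_k^{\sigma-1}\|h\|_1 .
\]

Now let $\mG=\Z^d$ and $p<\frac{2d}{d+1}$, so that $s_*:=d-p\sigma'>0$. Let $\emptyset\ne A\subset\Z^d$ satisfy $\#(A\cap B(x,r))\asymp r^s$ for $x\in A$ and $r\ge1$. Products of discrete Cantor sets provide such sets for every $s\in(0,d]$. We claim that
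\[
T(\one_A)<\infty\quad\hbox{if and only if}\quad s<s_* .
\]
For $s<s_*$ this follows from~\eqref{eq:morrey}, since $m_k\asymp2^{k(s-s_*)}$. Let $s\ge s_*$, $o\in A$ and $1\le k\le n$. A maximal $2^k$-separated subset of $A\cap B_{n-1}(o)$ has at least $c2^{(n-k)s}$ points. The balls of radius $2^{k-1}$ around them are disjoint, lie in $B_n(o)$, and $b_k\one_A\ge c2^{k(p+s-d)}$ on them. Hence $\sum_{B_n(o)}(b_k\one_A)^\sigma\ge c2^{ns}$. Summing over $k$ and applying Lemma~\ref{l:MW} to $\one_{A\cap B_{n+2}(o)}$, we get $[\one_A]^\sigma\ge cn$ for all $n$.

Thus data that do not even tend to zero can vanish in finite time, while for $s=s_*$ the Morrey norm is finite and there is no extinction.
\end{rem}

\section{Long-time behavior on general graphs}\label{sec:4}

From now on \eqref{a:ULF}, \eqref{a:VD} and \eqref{a:S} are assumed only where stated.

\subsection{Extinction in Lebesgue and Marcinkiewicz spaces}

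\begin{lemma}\label{l:abstract}
Let $\|\cdot\|$ be one of the norms in Lemma~\ref{l:basic}. Let $\Theta,K\in[0,\infty]$ be the best constants in
\[
T(f)\le\Theta\|f\|^{2-p}\quad(f\ge0),\qquad\|v\|^{p-1}\le K\|\one_{\{v>0\}}\Lp v\|\quad(0\le v\in c_{00}).
\]
Then $K\le\Theta\le C_pK$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $\Theta<\infty$. Given $v$, put $\Omega:=\{v>0\}$ and $u(t):=S^\Omega_tv$. By Lemma~\ref{l:basic}(2),
\[
\|v\|\le\int_0^{T(v)}\|\dot u(t)\|\,dt\le\Theta\|v\|^{2-p}\|\one_\Omega\Lp v\| ,
\]
so $K\le\Theta$.

Conversely, let $K<\infty$ and $u(t):=S_t^\Omega f$ for an arbitrary finite $\Omega$. By Lemma~\ref{l:basic}(3),
\[
\|u(t)\|^{p-1}\le K\|\dot u(t)\|\le2\sigma'K\|f\|/t .
\]
Hence $\|u(t)\|\le\frac12\|f\|$ at $t=2^p\sigma'K\|f\|^{2-p}$. Restarting from this time and iterating, we see that $u$ vanishes by the time $2^p\sigma'K\|f\|^{2-p}\sum_{j\ge0}2^{-j(2-p)}$, which is independent of $\Omega$.
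\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lq}]
Lemma~\ref{l:abstract} shows that (b) and (c) are equivalent, and clearly (b) implies (a). If (b) fails, there are $f_n\ge0$ with $\|f_n\|_q\le1$ and $T(f_n)\ge4^n$. By~\eqref{eq:Tscale}, $f:=\sum_n2^{-n}f_n$ satisfies $T(f)\ge2^n$ for all $n$, so (a) fails.

Let now $1<q<\infty$. Since (e) implies (b), two implications remain.

(b)$\Rightarrow$(d). Let $\phi\in c_{00}$ with $\phi\ge1$ on $A$, and let $\Omega$ be its support. Put $u(t):=S^\Omega_t\one_A$ and $T:=T(\one_A)$. Testing the equation with $u$ gives $\int_0^T\En(u)\,dt=\frac12\nu(A)$. Testing with $\phi$ and using H\"older's inequality gives
\[
\nu(A)\le\int_0^T\En(u,\phi)\,dt\le\nu(A)^{\frac{p-1}p}\big(T\En(\phi)\big)^{\frac1p}.
\]
Hence $\nu(A)\le T\capa_p(A)\le C\nu(A)^{(2-p)/q}\capa_p(A)$.

(d)$\Rightarrow$(e). Let $0\le v\in c_{00}$, $v\not\equiv0$. Put
\[
h:=\one_{\{v>0\}}\Lp v,\qquad \omega(\lambda):=\nu(\{v>\lambda\}),\qquad N:=\sup_{\lambda>0}\lambda\,\omega(\lambda)^{1/q}<\infty .
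\]
The definition of the weak norm gives $\|v\|_{q,\infty}\le CN$, and also $\sum_A|h|\nu\le2\|h\|_{q,\infty}\nu(A)^{1-1/q}$ for finite $A$. With $\phi:=\min\{(v-\lambda)_+,\lambda\}$ we obtain
\[
\lambda^p\capa_p(\{v>2\lambda\})\le\En(\phi)\le\En(v,\phi)=\sum_\mV h\phi\nu\le2\lambda\|h\|_{q,\infty}\,\omega(\lambda)^{1-\frac1q}.
\]
Apply (d), multiply by $\lambda^{q-2}$ and take the supremum over $\lambda$. This gives $N^{q+p-2}\le C\|h\|_{q,\infty}N^{q-1}$. Thus $\|v\|_{q,\infty}^{p-1}\le C\|h\|_{q,\infty}$, and Lemma~\ref{l:abstract} yields (e).
\end{proof}

\subsection{Instability on a tree}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
View the tree as the Cayley graph of the free group on $a,b$, rooted at the identity $o$. Let the \emph{height} $\rho:\mV\to\Z$ be the homomorphism with $\rho(a)=\rho(b)=1$. Each node has two higher and two lower neighbors. The edge from a node to one of its children gets the weight $\tilde\mu=2$ if the child is lower, and $\tilde\mu=1$ otherwise. Let $\tilde{\mathscr L}_p$ be the corresponding operator. At a node $x\ne o$, the total weights towards lower and higher neighbors are either $4$ and $3$, or $3$ and $2$. So $\tilde{\mathscr L}_p\rho(x)=1$.

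Fix a large integer $j_0$. For $j\ge j_0$ let
\[
o_j:=a^{j-1}b,\qquad W_j:=\lceil2^{j(2-p)\sigma}\rceil ,
\]
and let $A_j$ be the connected component of $o_j$ in $\{j\le\rho\le j+2W_j\}$. It consists of $o_j$ and some of its descendants, so the $A_j$ are disjoint. We define
\[
f:=\sum_{j\ge j_0}2^{-j}\one_{A_j}.
\]

{\bf Case 1.} The weights are $\tilde\mu$. Put $v(o):=1$ and $v:=2^{-j}(1+(\rho-j)/W_j)$ on $A_j$. At every other node let $v$ be half its value at the parent. Then $f\le v\le1$, and $v(o_j)$ is also half the value at its parent. We check that $\tilde{\mathscr L}_pv\ge cv$.

At a node outside $\bigcup_jA_j$, the edges to the children have total weight at least $4$, and the edge to the parent, if any, has weight at most $2$. Hence
\[
\tilde{\mathscr L}_pv\ge(2^{3-p}-2)v^{p-1}\ge cv .
\]
At $o_j$ we have $\tilde{\mathscr L}_pv=(2^{2-p}-1-2W_j^{1-p})v^{p-1}\ge cv$, provided $j_0$ is large. Finally, let $x\in A_j\setminus\{o_j\}$ and $s:=2^{-j}/W_j$. Since $v(x)/2\ge s$, we have $v(x)-v(y)\ge s(\rho(x)-\rho(y))$ for all $y\sim x$. Therefore
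\[
\tilde{\mathscr L}_pv(x)\ge s^{p-1}\ge c2^{-j}\ge c'v(x).
\]
It follows that $(1-c(2-p)t)_+^{\sigma'}\,v$ is a supersolution for some $c>0$. By Lemma~\ref{l:basic}(1), $T(f)<\infty$.

{\bf Case 2.} The weights are $\mu\equiv1$. Fix $j$, and put $W:=W_j$, $n(x):=|\rho(x)-j-W|$ and $Z:=\sum_{i=1}^Wi^\sigma$. For $\epsilon>0$ let
\[
w(x):=1-\frac1Z\sum_{i=1}^{n(x)}i^\sigma-\epsilon\dist(x,o).
\]
Without the last term, $\Lp w$ would equal $2Z^{1-p}$ where $n\ge1$ and $4Z^{1-p}$ where $n=0$. Since $|g_p(\alpha)-g_p(\alpha')|\le2|\alpha-\alpha'|^{p-1}$, we get
\[
\Lp w\le\lambda:=4Z^{1-p}+8\epsilon^{p-1}.
\]
The set $\Omega:=A_j\cap\{w>0\}$ is finite, and $n<W$ on it. So every node outside $\Omega$ that is adjacent to $\Omega$ lies in $A_j$, and $w\le0$ there. We apply Lemma~\ref{l:basic}(1) to $w-\lambda t$, set to zero at distance greater than $1$ from $\Omega$. This gives $S_t\one_{A_j}\ge w-\lambda t$ on $\Omega$.

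Evaluate at the node $o_ja^W\in A_j$, where $n=0$, and let $\epsilon\to0$. We obtain $T(\one_{A_j})\ge\frac14Z^{p-1}\ge cW_j^p$. By~\eqref{eq:Tscale},
\[
T(f)\ge c\,2^{-j(2-p)}W_j^p\ge cW_j\qquad\hbox{for all }j\ge j_0 .
\]
Hence $T(f)=\infty$.
\end{proof}

\subsection{Conservation of mass}
In~\cite{GHHS26} the current of a Green function is decomposed into paths, and a Hardy inequality is applied along each of them. We use this method for a current with sources and sinks, in order to exclude a net flux to infinity.

\begin{lemma}\label{l:flux}
Assume \eqref{a:ULF} and \eqref{eq:vol}. If $v\ge0$ is bounded and $v,\Lp v\in\ell^1_\nu$, then $\sum_\mV(\Lp v)\nu\le0$.
\end{lemma}

\begin{proof}
Put $s:=\nu\Lp v$ and suppose that $\sum s>0$. Let $J_{xy}:=\mu_{xy}(v(x)-v(y))_+^{p-1}$ and
\[
\pi(x):=\sum_yJ_{xy}+s_-(x)=\sum_yJ_{yx}+s_+(x).
\]
Consider the Markov chain on $\{\pi>0\}$ with the finite initial measure $s_+$ that jumps from $x$ to $y$ with probability $J_{xy}/\pi(x)$ and is killed at $x$ with probability $s_-(x)/\pi(x)$. By the second formula for $\pi$ and induction on the number of steps, its occupation measure is at most $\pi$. So the transitions from $x$ to $y$ have total measure at most $J_{xy}$, and the killed trajectories have measure at most $\sum s_-<\sum s_+$.

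Hence there is a node $o$ such that the infinite trajectories $o=x_0,x_1,\dots$ have positive measure. Let $\mathbb E$ denote the expectation conditioned on this event. The function $v$ decreases strictly along trajectories, and we put
\[
a_i:=\big(v(x_{i-1})-v(x_i)\big)^{1-p},\qquad A_n:=a_1+\dots+a_n .
\]
The bound on the transitions and \eqref{a:ULF} give, for every $\phi\ge0$,
\[
\mathbb E\sum_{i\ge1}a_i\,\phi(x_{i-1})\le C\sum_x\mu(x)\phi(x)\le C\|\phi\|_1 .
\]
We take $\phi=\one_{B(o,n)}$ and $\phi=v$. Since $v(x_{i-1})\ge\sum_{n\ge i}a_n^{-\sigma}$, we find
\begin{equation}\label{eq:paths}
\mathbb EA_n\le C\nu(B(o,n)),\qquad\mathbb E\sum_{n\ge1}a_n^{-\sigma}A_n<\infty .
\end{equation}

The numbers $c_n:=a_nA_n^{1-p}$ satisfy $c_n^{-\sigma}=a_n^{-\sigma}A_n$ and
\[
\sum_{n\le N}c_n\le\int_0^{A_N}\xi^{1-p}\,d\xi=\sigma'A_N^{2-p}.
\]
For $N=2^k$, $k\ge1$, two applications of Jensen's inequality therefore yield
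\[
\mathbb E\sum_{N/2<n\le N}c_n^{-\sigma}\ge cN^{1+\sigma}\,\mathbb E\big(A_N^{1-\sigma}\big)\ge cN^{1+\sigma}\nu(B(o,N))^{1-\sigma}.
\]
Summing over $k$ and using~\eqref{eq:paths}, we conclude that
\begin{equation}\label{eq:dyadic}
\sum_{k}2^{k(1+\sigma)}\,\nu(B(o,2^k))^{1-\sigma}<\infty .
\end{equation}
By monotonicity of the volume, \eqref{eq:dyadic} is equivalent to the convergence of the series in~\eqref{eq:vol}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mass}]
Let first $0\le f\in c_{00}$ and $u(t):=S_tf$. Lemma~\ref{l:basic}(2) and Fatou's lemma give $\|u(t)\|_1\le\|f\|_1$ and $\|\Lp u(t)\|_1\le\|\Lp f\|_1<\infty$. By Fubini's theorem and Lemma~\ref{l:flux},
\[
0\le\|f\|_1-\|u(t)\|_1=\int_0^t\sum_\mV\big(\Lp u(s)\big)\nu\,ds\le0 .
\]
By density and contractivity, mass is conserved for all $0\le f\in\ell^1_\nu$.

For $f\in\ell^1_\nu$ of either sign, contractivity gives
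\[
\sum_\mV(S_t|f|-S_tf)\nu\le\sum_\mV(|f|-f)\nu ,
\]
hence $\sum_\mV(S_tf)\nu\ge\sum_\mV f\nu$. Replacing $f$ by $-f$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dich}]
The first assertion follows from Theorem~\ref{t:mass} and the monotonicity of $T$. If \eqref{eq:vol} fails, then \eqref{eq:dyadic} holds for every $o$. Since $p\sigma=1+\sigma$, \eqref{a:VD} gives
\[
\|\cM\one_{\{o\}}\|_\sigma^\sigma\le C\sum_k\|b_k\one_{\{o\}}\|_\sigma^\sigma\le C\nu(o)^\sigma\sum_k2^{kp\sigma}\nu(B_k(o))^{1-\sigma}<\infty .
\]
By subadditivity, $\cM|f|\in\ell^\sigma_\nu$ for every $f\in c_{00}$. The denominators in $[\,|f|\,]$ take only finitely many values, so $[\,|f|\,]<\infty$ and Theorem~\ref{t:main} applies.
\end{proof}

\begin{rem}
Condition~\eqref{eq:vol} holds if $\nu(B(o,n))\le Cn^{D}(\log n)^a$ for large $n$, with $D=\frac p{2-p}$ and $a=\frac{p-1}{2-p}$. The exponent $a$ cannot be increased. To see this, take the half-line $\N$ with $\nu(n)=\mu_{n,n+1}=n^{D-1}\log^a(n+1)$ and $a>\frac{p-1}{2-p}$. It satisfies \eqref{a:ULF} and \eqref{a:VD}. If $\phi$ vanishes beyond $N$, then H\"older's inequality gives
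\[
|\phi(n)|^p\le\En(\phi)\Big(\sum_{i=n}^N\nu(i)^{-\sigma}\Big)^{p-1},
\]
and summation over a ball yields \eqref{a:S} for any $1<\kappa<\frac D{D-p}$. The series in~\eqref{eq:vol} converges, so by Corollary~\ref{c:dich} all finitely supported data vanish in finite time.
\end{rem}

\end{document}
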